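# Uniqueness and classification of wavetrains in discrete scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann constructed a three-parameter set of unimodal wavetrains for the centred discretization of a scalar conservation law and left uniqueness open. For every continuous strictly increasing flux, we prove that two such wavetrains with the same speed, mass flux and energy flux either coincide or have disjoint ranges. For smooth fluxes, the set of all unimodal wavetrains is a connected three-dimensional manifold. The same argument proves uniqueness of nonnegative solitary waves at every supersonic speed, in this lattice and in convex Fermi–Pasta–Ulam–Tsingou (FPUT) chains, including the Hertzian chain.

## 1. Results

Consider the lattice
$$2\dot u_j+f(u_{j+1})-f(u_{j-1})=0,\qquad f=\Phi'.$$
Here a *wavetrain* is a solution $u_j(t)=U(kj-\omega t)$ with $0<k<\pi$ and $\omega>0$, whose profile $U$ is nonconstant, even, $2\pi$-periodic and nonincreasing on $[0,\pi]$. This is the shape class of [1]. The profile solves
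$$2\omega U'=f(U(\cdot+k))-f(U(\cdot-k)).\tag{1}$$

### Previous results

Herrmann [1] assumed that $f\in C^1(\mathbb R)$ and that $f'$ lies between two positive constants. For each $k$ he obtained a two-parameter set of wavetrains by constrained maximization. He proved neither uniqueness nor continuous dependence on the parameters. He asked for a classification, and conjectured that his construction gives all wavetrains. His theorem remains the existence result cited in recent work on this lattice [2, 3].

Herrmann and Matthies [4] discuss the uniqueness problem for this lattice and for FPUT chains. They prove uniqueness of even unimodal localized solutions of $\lambda U=a*f(U)$ when $f$ is piecewise linear with two slopes and $a$ is strictly unimodal. They conjecture it for general superlinear $f$. For FPUT chains there are also results in the near-sonic limit [5] and the high-energy limit [6]. To my knowledge, no uniqueness theorem for general $f$ at arbitrary amplitude was known for either lattice.

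### New results

Let $\mathcal W\subset C^1(\mathbb R/2\pi\mathbb Z)\times\mathbb R^2$ be the set of all wavetrains $(U,k,\omega)$. As in [1], we treat the two halves of the range of $k$ separately. Let $\mathcal W_+$ be the part with $k\le\pi/2$ and $\mathcal W_-$ the part with $k\ge\pi/2$. Define the speed
$$\sigma=\omega/k\ \text{ on }\mathcal W_+,\qquad \sigma=\omega/(k-\pi)\ \text{ on }\mathcal W_-.$$
With $\langle\cdot\rangle$ denoting the mean over a period, the fluxes of mass and energy in the moving frame are
$$F_1=\langle f(U)\rangle-\sigma\langle U\rangle,\qquad F_2=\tfrac12\langle f(U)f(U(\cdot+k))\rangle-\sigma\langle\Phi(U)\rangle .$$

**Theorem 1.** Let $f$ be continuous and strictly increasing on an interval $I$.

**(a) Existence.** For every $k\in(0,\pi)$ and all $m<M$ in $I$, there is a wavetrain with wave number $k$ and range $[m,M]$.

**(b) Uniqueness.** Two wavetrains in $\mathcal W_-$ with the same $(\sigma,F_1,F_2)$ are equal. Two wavetrains in $\mathcal W_+$ with the same $(\sigma,F_1,F_2)$ are equal or have disjoint ranges. If $f$ is convex or concave, they are equal.

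**(c) Classification.** If $f$ is a $C^2$ diffeomorphism of $\mathbb R$, then $\mathcal W$ is a connected three-dimensional $C^1$ manifold, and $(\sigma,F_1,F_2)$ are local coordinates at every point.

Parts (a) and (b) remove the smoothness and growth assumptions of [1]. Parts (b) and (c) answer its classification question: there is exactly one three-parameter family. This family can be larger than the set of maximizers, so the conjecture of [1] is false in its literal form.

**Proposition 2.** There is a flux satisfying the assumptions of [1] with a wavetrain that is not one of the constrained maximizers of [1].

To state the result on solitary waves, put
$$Av(x)=\tfrac12\int_{x-1}^{x+1}v.$$
Let $f(0)=0$. A localized wave $u_j=U(j-\lambda t)$ of our lattice solves
$$\lambda U=A^nf(U)\tag{2}$$
with $n=1$. A localized wave $r_j=U(2j-2\sqrt\lambda\,t)$ of the FPUT chain $\ddot r_j=f(r_{j+1})-2f(r_j)+f(r_{j-1})$ solves (2) with $n=2$.

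**Theorem 3.** Let $f$ be continuous and strictly increasing on $[0,\infty)$, with $f(0)=0$. Let $\lambda>0$ and $n\in\{1,2\}$. Consider nonzero continuous solutions $U\ge0$ of (2) with $U(\pm\infty)=0$.

**(a)** At most one of them is even, is nonincreasing on $[0,\infty)$, and has $f(U)\in L^2$.

**(b)** If $f\in C^1$ and $\lambda>f'(0)$, there is at most one of them up to translation, with no assumption on its shape.

This proves the uniqueness assertion of the conjecture in [4] for solitary waves and the two lattice kernels. For the Hertz force $f(u)=u_+^{3/2}$, every solution of (2) is nonnegative. Hence the solitary wave of the granular chain, which exists by [7], is unique at each speed up to translation.

We do not address stability, non-monotone fluxes, or uniqueness for prescribed $(k,m,M)$.

**Method.** We write the action in terms of the inverse functions of the profiles. For monotone fronts this is known to give a convex functional [8, 9], an instance of McCann's displacement convexity. Here each crest and trough contributes a concave term, and the waves are saddle points. The new ingredient is Lemma 5, which controls the concave terms by products that can be made nonpositive by imposing one scalar condition at each end.

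Outside Theorem 1(c), each statement involves only a compact set of values. We may therefore assume throughout that $f$ is an increasing homeomorphism of $\mathbb R$. A star denotes the Legendre transform, and $\Psi=\Phi^*$.

## 2. A two-component system

Let $g_1,g_2$ be increasing homeomorphisms of $\mathbb R$, with primitives $G_1,G_2$. A *wave* is a triple $w=(P,Q,L)$ with $L\ge2$, where $P,Q$ are continuous, nonconstant, even, $2L$-periodic, nonincreasing on $[0,L]$, and
$$g_1(P)=AQ,\qquad g_2(Q)=AP.\tag{3}$$
Since $(G_i^*)'=g_i^{-1}$, differentiation shows that
$$E=G_1^*(AQ(x))+G_2^*(AP(x))-\tfrac12\int_{x-1}^{x}\big(P(z)Q(z+1)+Q(z)P(z+1)\big)\,dz\tag{4}$$
is independent of $x$.

**Theorem 4.** Two waves with the same $E$, whose first components have intersecting ranges, are equal.

This also covers FPUT wavetrains of wavelength at least two sites. They solve $\lambda U+c=A^2f(U)$, and one takes $P=f(U)$, $Q=AP$, $g_1=\lambda f^{-1}+c$ and $g_2=\mathrm{id}$.

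We record three elementary facts.

**Strict monotonicity.** Put $\mu=-dP$ and $\nu=-dQ$ on $(0,L)$, and let
$$J_x=\{y:\ |x-y|<1,\ 1<x+y<2L-1\}.$$
For $0<x<L$ this is a nonempty open subinterval of $(0,L)$, and $y\in J_x$ if and only if $x\in J_y$. Moreover,
$$2(AQ)'(x)=-\nu(J_x),\qquad 2(AP)'(x)=-\mu(J_x).\tag{5}$$
If $P$ is constant near $x$, then $Q$ is constant on $J_x$, and so $P$ is constant on $J_y$ for every $y\in J_x$. It follows that the set of points near which $P$ is constant is both open and closed in $(0,L)$. It is therefore empty. Thus $P$, and likewise $Q$, is strictly decreasing on $[0,L]$.

**Continuation.** Two even solutions of (3) that agree on $[-1,1]$ agree everywhere. Indeed, wherever they agree, so do $AP$ and $AQ$. The identity $v(x+1)=v(x-1)+2(Av)'(x)$ then extends the agreement by one unit.

**The potential.** Put
$$K(s,t)=E+G_1(s)+G_2(t)-st,\qquad D_i(p,s)=G_i(s)-G_i(p)-g_i(p)(s-p).$$
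At $x\in\{0,L\}$ the profiles are symmetric, and (4) can be rewritten, for all $s,t$, as
$$K(s,t)=D_1(P(x),s)+D_2(Q(x),t)-\int_0^1(P(x+v)-s)(Q(x+1-v)-t)\,dv.\tag{6}$$
In particular,
$$K(P(0),Q(0))<0,\qquad K(P(L),Q(L))<0.\tag{7}$$

## 3. A pointwise inequality

Let $H(v)=v^2/2$ for $|v|\le1$ and $H(v)=|v|-\frac12$ otherwise. Put
$$\phi(v)=\tfrac12(1-v)_+^2,\qquad B(u,v)=H(v)-H(u)-H'(u)(v-u).$$
Then $B(u,v)=B(-u,-v)\ge0$, and $B(u,v)$ does not decrease as $u$ moves away from $v$. Also $\phi-H$ is affine on $[0,\infty)$, and $B(u,v)=\phi(v)$ when $u\ge1$ and $v\ge0$.

Let $L\ge2$, $\Lambda\ge1$, $x,y\in[0,L]$ and $X,Y\in[0,\Lambda]$. The *mirror* variables are
$$\bar x=L-x,\quad \bar y=L-y,\quad \bar X=\Lambda-X,\quad \bar Y=\Lambda-Y.$$
Define
$$\psi_x=\min(X,1)-\min(x,1),\qquad \chi_x=\min(\bar x,1)\,\psi_x+(1-x)_+(X-1)_+,$$
and define $\psi_y,\chi_y$ in the same way from $y,Y$. Note that
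$$\chi_x\ge\psi_x,\tag{8}$$
because $\bar x\ge1$ if $x\le1$, and $\psi_x\le0$ if $x\ge1$. Finally put
$$B_0=B(x-y,X-Y),\qquad T=\psi_x\chi_y+\psi_y\chi_x-B(x+y,X+Y).$$
A bar on any of these expressions means that all variables are replaced by their mirror variables.

**Lemma 5.** We have $\Theta:=B_0+T+\bar T\ge0$. If $\Theta=0$, $x,y<1$ and $x+y>1$, then $X+Y=x+y$.

*Proof.* Suppose first that $x,y\ge1$, and put $v=(1-X-Y)_+$. Since $v\le(1-X)_+(1-Y)_+$,
$$T\ge\big(\min(\bar x,1)+\min(\bar y,1)\big)v-\tfrac12v^2 .\tag{9}$$
In particular, $T\ge0$ if also $\max(\bar x,\bar y)\ge1$.

The quantity $\Theta$ is invariant under mirroring and under $(x,X)\leftrightarrow(y,Y)$. So four cases suffice.

*Case 1: $x,y\in[1,L-1]$.* By (9) and its mirror image, $T,\bar T\ge0$.

*Case 2: $x,y\le1$.* Assume $X\ge Y$. Put $p=\min(X,1)$, $q=\min(Y,1)$, $a=X-p$ and $b=Y-q$, so that $a\ge b\ge0$. Also put
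$$z=(x+y-1)_+,\qquad Z=(p+q-1-a+b)_+.$$
Checking $X\le1$ and $X\ge1$ separately gives
$$H(X+Y)-H(X-Y)=2pq+2b-\tfrac12Z^2.$$
At $(x,y)$ this function has value $2xy-z^2/2$ and gradient $(2y-z,\,2x-z)$. Therefore
$$\begin{aligned}B_0+T={}&\tfrac12Z^2-\tfrac12z^2-z(p+q-x-y)\\&+a\,[2y-z+(1-x)(q-y)]+b\,[2x-z-2+(1-y)(p-x)].\end{aligned}$$
We have $z(p+q-x-y)\le z(Z-z+a-b)$, and $b>0$ implies $p=q=1$. Hence
$$B_0+T\ge\tfrac12(Z-z)^2+(a-b)\,[2(y-z)+(1-x)(q-y)]+2b(xy-z).$$
Since $y-z=\min(y,1-x)\ge y(1-x)$, this gives
$$B_0+T\ge\tfrac12(Z-z)^2+(a-b)y(1-x)+2b(xy-z)\ge0,\tag{10}$$
where $xy-z=\min\{xy,(1-x)(1-y)\}$.

Now put $v=(1-\bar X-\bar Y)_+$. Since $\Lambda\ge1+a$, we have $0\le v\le Z$. The mirror image of (9) gives $\bar T\ge zv-v^2/2$. This lower bound is concave in $v$, so it is smallest at $v=0$ or $v=Z$. Thus
$$\Theta\ge\tfrac12\min\{(Z-z)^2,z^2\}+(a-b)y(1-x)+2b(xy-z)\ge0.$$
If $x,y<1$ and $z>0$, then $\Theta=0$ forces $a=b=0$ and $Z=z$. This proves the equality statement.

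*Case 3: $x\le1\le y\le L-1$.* The mirror image of (9) gives $\bar T\ge0$. The quantity $T$ is independent of $y$ in this range. If $X-Y\ge x-1$, then $B_0$ is smallest at $y=1$, and (10) applies.

Otherwise put $e=(1-Y)_+$. If $e=0$, then $T=0$. If $e>0$, then $x-X>e$, and
$$T=2e(x-X)-\tfrac12(e-X)_+^2\ge0.$$

*Case 4: $x\le1$ and $\bar y\le1$.* Put $e_1=(1-Y)_+$ and $e_2=(1-\bar X)_+$. Then
$$T=-e_1(\bar y\,\psi_x+\chi_x)-\phi(X+Y),$$
and $\bar T$ has the corresponding form. So, on the square $(x,\bar y)\in[0,1]^2$, the sum $T+\bar T$ is an affine function plus $(e_1+e_2)x\bar y$. The term $B_0$ depends only on $x+\bar y$. Hence $\Theta$ is concave on each segment $x+\bar y=\mathrm{const}$, and it suffices to consider the boundary of the square.

The edges $\bar y=1$ and $x=1$ are covered by Case 3 and its mirror image. On the other two edges $y-x\ge1$, so $B_0$ is constant and $\Theta$ is affine. Only the corner $x=\bar y=0$ remains.

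If $e_1=e_2=0$, then $\Theta=B_0\ge0$. Otherwise put
$$u=X-Y+1,\qquad d=u-e_1-e_2,\qquad \delta=|e_1-e_2|.$$
The number $d$ equals $X$, $\bar Y$ or $\Lambda-1$, according as only $e_1$, only $e_2$, or both are positive. So $d\ge0$. At this corner,
$$B_0=\tfrac12u^2-\tfrac12(u-2)_+^2,\qquad T+\bar T=-\sum_{i=1}^2\Big(e_i(u-e_i)+\tfrac12(2e_i-u)_+^2\Big).$$
Since $e_i\le1$, we have $u-2\le d-\delta$. Therefore
$$2\Theta=d^2+\delta^2-(\delta-d)_+^2-(u-2)_+^2\ge2d\delta\ge0.\qquad\square$$

## 4. Proof of Theorem 4

Fix a wave $w=(P,Q,L)$ with first integral $E$. A *competitor* is a triple $\tilde w=(\tilde P,\tilde Q,\Lambda)$, where $\Lambda\ge1$ and $\tilde P,\tilde Q$ are bounded and nonincreasing on $[0,\Lambda]$. We extend them evenly and $2\Lambda$-periodically, and define the action
$$S(\tilde w)=\int_0^\Lambda\big(E+G_1(\tilde P)+G_2(\tilde Q)-\tilde P\,A\tilde Q\big).$$

Choose $[s_0,s_1]$ containing the ranges of $P,\tilde P$, and $[t_0,t_1]$ containing those of $Q,\tilde Q$. Integrals in $s$ and $t$ run over these intervals. Put
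$$x(s)=|\{P>s\}\cap[0,L]|,\qquad y(t)=|\{Q>t\}\cap[0,L]|,$$
and define $X(s),Y(t)$ in the same way from $\tilde w$. Set
$$\mathcal B=B(x-y,X-Y)-B(x+y,X+Y)-B(\bar x+\bar y,\bar X+\bar Y).$$

**Lemma 6.** We have $S(\tilde w)-S(w)\ge\frac12\iint\mathcal B\,ds\,dt$. Equality holds if the ranges of $\tilde P,\tilde Q$ lie in those of $P,Q$ respectively.

*Proof.* Since $\Lambda\ge1$, the operator $2A$ on even $2\Lambda$-periodic functions has kernel
$$\mathbf 1_{|z-v|<1}+\mathbf 1_{z+v<1}+\mathbf 1_{2\Lambda-z-v<1}\qquad\text{on }[0,\Lambda]^2.$$
Its integral over $[0,X]\times[0,Y]$ is
$$\Gamma(X,Y,\Lambda)=H(X+Y)-H(X-Y)+\phi(2\Lambda-X-Y).$$
The layer-cake formula gives
$$S(\tilde w)=\Lambda K(s_0,t_0)+\int(g_1(s)-t_0)X\,ds+\int(g_2(t)-s_0)Y\,dt-\tfrac12\iint\Gamma(X,Y,\Lambda)\,ds\,dt.$$
Expand $\Gamma$ to first order at $(x,y,L)$. The remainder is exactly $-\mathcal B$. It remains to examine the linear part of $S(\tilde w)-S(w)$.

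We have $\frac12\int\partial_x\Gamma(x,y,L)\,dt=AQ(x)-t_0$. So the coefficient of $X(s)-x(s)$ is $g_1(s)-g_1(P(x(s)))$, which vanishes for $s$ in the range of $P$. The coefficient of $\Lambda-L$ is
$$K(s_0,t_0)+\iint(1-\bar x-\bar y)_+\,ds\,dt=D_1(P(L),s_0)+D_2(Q(L),t_0),$$
by the layer-cake formula and (6) at $L$. The linear part is therefore
$$\int_{P(0)}^{s_1}\big(g_1(s)-g_1(P(0))\big)X\,ds+\int_{s_0}^{P(L)}\big(g_1(P(L))-g_1(s)\big)\bar X\,ds,$$
plus the same expression for $Q$. It is nonnegative, and it vanishes under the stated condition on the ranges. $\square$

Define the end averages
$$\tilde\alpha=\int_0^1(\tilde P,\tilde Q),\qquad \tilde\beta=\int_{\Lambda-1}^{\Lambda}(\tilde P,\tilde Q).$$
For $w$ these are $\alpha=(AP(0),AQ(0))$ and $\beta=(AP(L),AQ(L))$. Call $\tilde w$ *matched* with $w$ if
$$\max_i(\tilde\alpha_i-\alpha_i)=0,\qquad \max_i(\beta_i-\tilde\beta_i)=0.\tag{11}$$

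**Lemma 7.** If $\tilde w$ is matched with $w$, then $S(\tilde w)\ge S(w)$. If equality holds and $\tilde w$ is a wave, then $\tilde w=w$.

*Proof.* We have $\int\psi_x\,ds=\tilde\alpha_1-\alpha_1$ and $\int\psi_y\,dt=\tilde\alpha_2-\alpha_2$. Suppose, for instance, that the first is zero and the second is nonpositive. Then (8) gives
$$\iint(\psi_x\chi_y+\psi_y\chi_x)\,ds\,dt=\int\psi_y\,dt\int\chi_x\,ds\le0.$$
The mirror terms are treated in the same way, because $\bar\psi_x$ and $\bar\psi_y$ have integrals $\beta_1-\tilde\beta_1$ and $\beta_2-\tilde\beta_2$. Thus $\iint\mathcal B\ge\iint\Theta\ge0$, and Lemma 6 gives the inequality.

If $\tilde w$ is a wave, then $x,y,X,Y$ are continuous, so equality forces $\Theta\equiv0$. By Lemma 5, $X-x=-(Y-y)$ whenever $x,y<1<x+y$. Any two values of $x$ in $(0,1)$ admit a common such $y$, and conversely. Hence there is a constant $\delta$ such that $X-x=\delta$ for $0<x<1$ and $Y-y=-\delta$ for $0<y<1$.

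Letting $x,y\to0$ and using $X,Y\ge0$ gives $\delta=0$. So the two waves agree on $[-1,1]$, and by continuation everywhere. $\square$

One consequence is that
$$K\ge0\quad\text{on the box }\ \mathcal R=[\beta_1,\alpha_1]\times[\beta_2,\alpha_2].\tag{12}$$
Indeed, for $(s,t)\in\mathcal R$ take the competitor equal to $\alpha$ on $[0,1]$, to $(s,t)$ on $(1,\Lambda-1)$, and to $\beta$ on $[\Lambda-1,\Lambda]$. It is matched, and its action is $\Lambda K(s,t)+O(1)$ as $\Lambda\to\infty$.

Next, extend $(P,Q)|_{[0,L]}$ to $\mathbb R$ by its end values. Restrict this extension to an interval $[r,r+\Lambda]$ with $\Lambda\ge1$, and translate to $[0,\Lambda]$. We call the resulting competitor a *window* of $w$.

**Lemma 8.** Every window of $w$ has action at most $S(w)$. Equality holds only for the interval $[0,L]$.

*Proof.* Use the ranges of $P,Q$ as the level intervals. Equality holds in Lemma 6, with $X=\min\{(x-r)_+,\Lambda\}$ and $Y=\min\{(y-r)_+,\Lambda\}$ at interior levels. We claim that $\mathcal B\le0$.

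Assume $x\le y$, so that $0\le Y-X\le y-x$. If $Y-X=y-x$, then $B_0=0$. Otherwise $X=0$ or $\bar Y=0$. If $X=0$, then $Y\le y-x\le y+x$, so
$$B_0=B(y-x,Y)\le B(x+y,X+Y).$$
The case $\bar Y=0$ is the mirror image. This proves the claim.

If $r\ne0$, some $x\in(0,\frac12)$ has $X\ne x$. At $y=x$ we then have $\mathcal B\le-B(2x,2X)<0$, and $\mathcal B<0$ on an open set of levels. If $r+\Lambda\ne L$, use the mirror argument. $\square$

*Proof of Theorem 4.* Let $\tilde w=(\tilde P,\tilde Q,\Lambda)$ be the second wave. We show that $S(w)\le S(\tilde w)$, with equality only if $\tilde w$ is matched with $w$. Exchanging the two waves then gives equality, and Lemma 7 finishes the proof.

Let $\gamma(r)\in\mathbb R^2$ be the average over $[r,r+1]$ of the extension of $(\tilde P,\tilde Q)|_{[0,\Lambda]}$ by its end values. Both components of $\gamma$ are continuous and nonincreasing.

Put $(s,t)=\gamma(-\infty)=(\tilde P(0),\tilde Q(0))$. The ranges intersect, so $s\ge P(L)$. By (3),
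$$t>A\tilde Q(0)=g_1(s)\ge g_1(P(L))=\beta_2>Q(L),$$
and then
$$s>A\tilde P(0)=g_2(t)>g_2(Q(L))=\beta_1.$$
By (7) for $\tilde w$ and (12) for $w$, the point $(s,t)$ is not in $\mathcal R$. In the same way, $\gamma(+\infty)$ is componentwise less than $\alpha$ and is not in $\mathcal R$.

Consequently $a(r)=\max_i(\gamma_i(r)-\alpha_i)$ decreases from a positive to a negative value, and $b(r)=\max_i(\beta_i-\gamma_i(r))$ increases from a negative to a positive value. Let $r_0$ be the smallest zero of $a$, and $r_1$ the largest zero of $b$.

If $r_0\le r_1$, the window $\hat w$ of $\tilde w$ on $[r_0,r_1+1]$ is matched with $w$. Lemmas 7 and 8 give
$$S(w)\le S(\hat w)\le S(\tilde w),$$
and equality requires $\hat w=\tilde w$.

If $r_1<r_0$, choose $r\in(r_1,r_0)$. Then $a(r),b(r)>0$. After exchanging the components if necessary, $\gamma(r)$ lies in the quadrant $s\ge\alpha_1$, $t\le\beta_2$. On this quadrant,
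$$\partial_sK\ge g_1(P(L))-\beta_2=0,\qquad \partial_tK\le g_2(Q(0))-\alpha_1=0.$$
Let $\hat w$ be the window of $\tilde w$ on $[r,r+1]$. For a competitor of length one, $A$ replaces each profile by its mean. Lemma 8 and Jensen's inequality give
$$S(\tilde w)>S(\hat w)\ge K(\gamma(r))\ge K(\alpha_1,\beta_2).$$
The last number is the action of the constant competitor $(\alpha_1,\beta_2,1)$. That competitor is matched with $w$, so its action is at least $S(w)$. $\square$

## 5. Proof of Theorem 1(a) and (b)

Write $\kappa=\min(k,\pi-k)$.

**Existence.** We refine the invariant cone of [1]. Let $\mathcal C$ be the set of continuous, even, $2\pi$-periodic functions that are nonincreasing on $[0,\pi]$, have range $[m,M]$, are concave on $[0,\kappa]$, and are convex on $[\pi-\kappa,\pi]$. This set is nonempty, closed and convex.

For $U\in\mathcal C$ put $V(\varphi)=\frac12\int_{\varphi-k}^{\varphi+k}f(U)$. Then
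$$2V'(\varphi)=f(U(k+\varphi))-f(U(k-\varphi)).$$
Using only the symmetry and monotonicity of $U$, this shows that $V$ is nonincreasing on $[0,\pi]$, concave on $[0,\kappa]$ and convex on $[\pi-\kappa,\pi]$. The concavity and convexity of $U$ give
$$V(0)-V(\pi)=\int_0^\kappa\big(f(U(v))-f(U(\pi-v))\big)dv\ge\frac\kappa4\Big[f\Big(\frac{3M+m}4\Big)-f\Big(\frac{M+3m}4\Big)\Big]>0.$$
Hence
$$U\mapsto m+(M-m)\frac{V-V(\pi)}{V(0)-V(\pi)}$$
maps $\mathcal C$ continuously into a uniformly Lipschitz subset of $\mathcal C$. Schauder's theorem gives a fixed point. It solves (1) with $\omega=(V(0)-V(\pi))/(M-m)$. This proves (a).

Conversely, every wavetrain lies in the corresponding set $\mathcal C$, since $V-\omega U$ is constant. So the same estimate, the Arzelà–Ascoli theorem and (1) show that
$$(U,k,\omega)\mapsto(k,\min U,\max U)\ \text{ is a proper map onto }(0,\pi)\times\{m<M\}.\tag{13}$$

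**Uniqueness.** For a wavetrain in $\mathcal W_\pm$ put $L=\pi/\kappa\ge2$ and $P(x)=f(U(\kappa x))$. Put $Q=P$ on $\mathcal W_+$, and $Q=-P(\cdot+L)$ on $\mathcal W_-$. In both cases (1) integrates to
$$|\sigma|U(\kappa x)+c=AQ(x),\tag{14}$$
and averaging gives $c=\pm F_1$. Thus $(P,Q,L)$ is a wave for
$$G_1(s)=|\sigma|\Psi(s)+cs,\qquad G_2(t)=G_1(\pm t).$$
Here $G_1^*(AQ)=|\sigma|\Phi(U)$, and averaging (4) gives $E=\mp2F_2$. By Theorem 4, two wavetrains in $\mathcal W_\pm$ with the same $(\sigma,F_1,F_2)$ and intersecting ranges are equal.

Let $N(u)=f(u)-\sigma u-F_1$. On $\mathcal W_-$ this function is strictly increasing and $\langle N(U)\rangle=0$. So both ranges contain its unique zero.

On $\mathcal W_+$ we have $N(U)=P-AP$, so $N(\min U)<0<N(\max U)$. Disjoint ranges would give $N$ the sign pattern $-,+,-,+$. This is impossible if $f$ is convex or concave. $\square$

*Remark.* Disjoint ranges do occur for general $f$. Given a wavetrain in $\mathcal W_+$, translate the graph of $f$ so that $U>0$, $f(U)>0$ and $F_1=0$. Extend $f$ from the range of $U$ to an odd increasing function. Then $-U(\cdot+\pi)$ has the same $(\sigma,F_1,F_2)$.

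## 6. Proof of Theorem 1(c)

### Local coordinates

Fix a wavetrain in $\mathcal W_\pm$. Regard $(U,\kappa)$ as unknown, with $U$ even, $2\pi$-periodic and $C^1$, and regard $(\sigma,c,E)$ as parameters. Consider (14), written in the variable $\varphi=\kappa x$, together with (4) at $x=0$ in the form
$$E=G_1^*(g_1(P(0)))+G_2^*(g_2(Q(0)))-\int_0^1P(v)Q(1-v)\,dv.\tag{15}$$
This is a $C^1$ system. Its derivative in $(U,\kappa)$ is Fredholm of index zero, because averaging is compact. We show that its kernel is trivial.

A kernel element induces variations $p,q$ of $P,Q$ at fixed $x$, and a variation $\ell$ of $L$. They satisfy
$$g_1'(P)p=Aq,\qquad g_2'(Q)q=Ap.$$
The functions $p,q$ are even, and $p+\ell P'$ and $q+\ell Q'$ are even about $L$.

By (5), $P',Q'<0$ on $(0,L)$. There put $\xi=-p/P'$ and $\eta=-q/Q'$. Using (5) and the symmetries, the first equation becomes
$$\int_{J_x}(\xi(x)-\eta(y))\,d\nu(y)=2\int_{x+y<1}\eta\,d\nu+2\int_{\bar x+\bar y<1}(\eta-\ell)\,d\nu .\tag{16}$$
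The second is the same with the components exchanged.

In $(0,L)^2$ let $R=\{y\in J_x\}$, $\Delta=\{x+y<1\}$ and $\bar\Delta=\{\bar x+\bar y<1\}$. Below, $\xi=\xi(x)$, $\eta=\eta(y)$, and double integrals are taken with respect to $\mu\otimes\nu$. They converge absolutely because $\xi\,d\mu=p\,dx$ and $\xi^2\nu(J_x)\,d\mu=2g_1'(P)p^2dx$, and similarly for $\eta$.

The linearization of (15) is
$$0=\int_0^1q(y)(P(0)-P(1-y))\,dy+\int_0^1p(x)(Q(0)-Q(1-x))\,dx=\iint_\Delta(\xi+\eta).$$
Integrating (16) and its companion and adding them then gives $\iint_{\bar\Delta}(\xi+\eta-2\ell)=0$. Testing them with $\xi$ and $\eta$ and adding now gives
$$\iint_R(\xi-\eta)^2-4\iint_\Delta\xi\eta-4\iint_{\bar\Delta}(\xi-\ell)(\eta-\ell)=0.\tag{17}$$

Choose $\tau$ with $\int_0^1(\xi-\tau)\,d\mu=0$. Then $(\xi-\tau)(\eta-\tau)$ has integral zero over $(0,1)^2$. Up to a null set, this square is the disjoint union of $\Delta$ and $R_0=R\cap(0,1)^2$. Hence
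$$\iint_{R_0}(\xi-\eta)^2-4\iint_\Delta\xi\eta=\iint_{R_0}(\xi+\eta-2\tau)^2+4\tau^2\iint_\Delta1 .$$
The mirror identity holds for $\xi-\ell$ and $\eta-\ell$ on $(L-1,L)^2$. The two squares are disjoint because $L\ge2$. So (17) is a sum of nonnegative terms, and each of them vanishes.

Thus $\tau=0$ and $\xi+\eta=0$ on $R_0$. It follows that $\xi=-\eta$ is constant on $(0,1)$, and this constant is $\tau=0$. So $p=q=0$ on $[-1,1]$, and the continuation argument of Section 2 gives $p=q=0$ everywhere. Then $\ell P'$ is both even and odd about $L$, so $\ell=0$. The kernel is trivial.

By the implicit function theorem, the nearby solutions form a $C^1$ graph over $(\sigma,c,E)$. The original profile has $U'<0$ on $(0,\pi)$, and differentiating (1) gives $U''(0)<0<U''(\pi)$. By (1), nearby solutions are close to it in $C^2$, so they are wavetrains. This proves the manifold and coordinate statements.

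### Connectedness

Let $\mathcal W_0$ be the set of wavetrains with $k=\pi/2$, and let $\mathcal W_\pm^\circ=\mathcal W_\pm\setminus\mathcal W_0$.

*Step 1: the set $\mathcal W_0$.* As observed in [1], for $k=\pi/2$ we have $U(\cdot+\pi)=m+M-U$. So the pair $(U,U(\cdot+\pi/2))$ solves a planar ODE with initial value $(M,(m+M)/2)$. The frequency only rescales its independent variable, and is fixed by the minimal period $2\pi$.

There is therefore exactly one such wavetrain for each range. By (13), $\mathcal W_0$ is homeomorphic to a half-plane and lies in the closure of both $\mathcal W_\pm^\circ$. It remains to show that every component of $\mathcal W$ meets $\mathcal W_0$.

*Step 2: the potential well of a wavetrain.* For a wavetrain in $\mathcal W_\pm^\circ$, we have $K>0$ in the interior of $\mathcal R$. Otherwise, lowering $E$ slightly in the local coordinates would contradict (12).

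Put $\vartheta=\mathrm{id}$ in case $+$ and $\vartheta=g_2^{-1}$ in case $-$. Let $h(s)=K(s,\vartheta(s))$. In both cases $h'$ is a positive multiple of $g_1-\vartheta$. The points $s^-=\vartheta^{-1}(\beta_2)$ and $s^+=\vartheta^{-1}(\alpha_2)$ lie in $[\beta_1,\alpha_1]$, so $h>0$ on $(s^-,s^+)$.

On $[s^+,P(0)]$ we have $g_1\le\alpha_2\le\vartheta$, with at least one inequality strict. So $h'<0$ there. Similarly, $h'>0$ on $[P(L),s^-]$. Finally, $h<0$ at $P(0)$ and $P(L)$ by (7); in case $-$ we use that $\vartheta(s)$ minimizes $K(s,\cdot)$.

Thus $h$ has exactly two zeros $a<b$ in the range of $P$. They satisfy
$$h(a)=h(b)=0,\qquad h>0\text{ on }(a,b),\qquad h'(a)>0>h'(b),\tag{18}$$
$$\vartheta(a)\le AQ\le\vartheta(b).\tag{19}$$

In case $-$, let $s_*$ be the unique solution of $g_1(s)=-s$. It lies in the range of $P$, because $g_1(P)+P$ has mean zero. Also $h'(s_*)=0$. Hence
$$s_*<b,\qquad h>0\text{ on }[s_*,b),\qquad h(b)=0>h'(b).\tag{20}$$

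*Step 3: the space of wells.* Let $\mathcal D_+$ be the set of all $(\sigma,c,E,a,b)$ with $\sigma>0$ and $a<b$ that satisfy (18). Let $\mathcal D_-$ be the set of all $(\sigma,c,E,b)$ with $\sigma<0$ that satisfy (20). The zeros are simple, so $(\sigma,c,E)$ are local coordinates on $\mathcal D_\pm$. Step 2 therefore defines a local homeomorphism
$$\Pi:\mathcal W_\pm^\circ\to\mathcal D_\pm.$$
It is injective by Theorem 1(b), since the range of $P$ contains $b$.

We claim that $\mathcal D_\pm$ is connected. In case $+$, the numbers $(a,b,\sigma)$ determine $c$ and $E$, and
$$h(s)=(s-a)(b-s)-2\sigma(l(s)-\Psi(s)),$$
where $l$ is the chord of $\Psi$ over $[a,b]$. Condition (18) holds for small $\sigma$ and persists when $\sigma$ decreases.

In case $-$, the numbers $(s_*,b,\sigma)$ determine $c$ and $E$. With $u_*=f^{-1}(s_*)$,
$$h'(s)=|\sigma|\,(f^{-1}(s)-u_*)+f\Big(u_*-\frac{s-s_*}{|\sigma|}\Big)-s_* .$$
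On $(s_*,b]$ this increases with $|\sigma|$, and it is negative throughout when $|\sigma|$ is small. So (20) holds for small $|\sigma|$ and persists when $|\sigma|$ decreases.

In these coordinates $\mathcal D_\pm$ is an open set whose fibre over every point of a half-plane is a nonempty interval. This proves the claim.

*Step 4: conclusion.* Suppose that a component $\mathcal Z$ of $\mathcal W$ misses $\mathcal W_0$. Then $\mathcal Z\subset\mathcal W_\pm^\circ$ for one sign, and $\Pi(\mathcal Z)$ is open. We show that it is closed. Let $w_n\in\mathcal Z$, and suppose that $\Pi(w_n)$ converges in $\mathcal D_\pm$.

The profiles are uniformly bounded by (14) and (19). In case $-$, we use the upper bound in (19) and then $AQ\ge-P(0)$. Their amplitudes are bounded below, since the range of $P_n$ contains $[a_n,b_n]$, respectively $[s_{*,n},b_n]$.

Suppose that $L_n\to\infty$ along a subsequence. By monotonicity there are intervals $[x_n-1,x_n+1]\subset[0,L_n]$ on which the oscillations of $P_n$ and $Q_n$ tend to zero. By (3) and (4), a limit point $(s,t)$ of $(P_n(x_n),Q_n(x_n))$ satisfies, for the limiting parameters,
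$$g_1(s)=t,\qquad g_2(t)=s,\qquad K(s,t)=0.$$
Also $t=\vartheta(s)$, so $h(s)=h'(s)=0$.

In case $+$, (19) gives $a\le s\le b$, contradicting (18). In case $-$, replacing $x_n$ by $L_n-x_n$ replaces $s$ by $-g_1(s)$, so we may assume $s\ge s_*$. Then (19) gives $s\le b$, contradicting (20).

So $L_n$ is bounded. By (13), a subsequence of $w_n$ converges in $\mathcal W$, and hence in $\mathcal Z$. Thus $\Pi(\mathcal Z)$ is closed and equals $\mathcal D_\pm$. Injectivity gives $\mathcal Z=\mathcal W^\circ_\pm$. But this set is not closed, by Step 1. This contradiction proves that $\mathcal W$ is connected. $\square$

## 7. Proof of Theorem 3

**(a)** Put $P=f(U)$ and $g_1=\lambda f^{-1}$. For $n=1$ put $Q=P$ and $g_2=g_1$. For $n=2$ put $Q=AP$ and $g_2=\mathrm{id}$. Normalize $G_i(0)=0$. Then (3) holds and $P,Q\in L^2$. Letting $x\to\infty$ in (4) gives $E=0$. Strict monotonicity, continuation and the first inequality in (7) hold as before, with $L=\infty$.

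We repeat Section 4 with $L=\Lambda=\infty$, $s_0=t_0=0$ and $\beta=0$. Competitors are now bounded, nonnegative, nonincreasing pairs on $[0,\infty)$ with
$$\int_0^\infty\big(G_1(\tilde P)+G_2(\tilde Q)+\tilde P\tilde Q\big)<\infty.$$
Our solutions belong to this class, because $G_1(P)\le Pg_1(P)=P\,AQ$, and similarly for $Q$.

Drop all mirror terms and set $\min(\bar x,1)=1$. Lemma 5 remains valid, since for given $x,y,X,Y$ we can apply it with large finite $L$ and $\Lambda$. All integrals in Lemma 6 converge absolutely. Indeed, $0\le\Gamma\le2\min(X,Y)$ and $\partial_x\Gamma\ge0$, and
$$\iint\min(X,Y)=\int\tilde P\tilde Q,\qquad \tfrac12\int\partial_x\Gamma(x,y)\,dt\le g_1(s),\qquad \int g_1X\,ds=\int G_1(\tilde P).$$
The same estimates hold for the second component. The functions $\psi$ and $\chi$ are bounded, since $x(s)<1$ implies $s>P(1)>0$, and likewise for $y$.

So Lemma 7 holds with only the first condition in (11), and Lemma 8 holds for windows $[r,\infty)$. Inequality (12) follows as before, using a competitor that vanishes after its long plateau.

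Let $\tilde w$ be a second solution. The point $\gamma(-\infty)$ has positive components, and it lies outside $\mathcal R$ by (7) and (12). Also $\gamma(+\infty)=0$. So $\max_i(\gamma_i(r)-\alpha_i)=0$ for some $r$, and the window $[r,\infty)$ of $\tilde w$ is matched with $w$.

Hence $S(w)\le S(\tilde w)$, with equality only if $\tilde w$ is matched with $w$. Exchanging the two solutions and applying Lemma 7 gives $w=\tilde w$.

**(b)** We use moving planes in integral form, as in [10]. Put
$$d_\tau(x)=U(\tau-x)-U(\tau+x),$$
and define $v_\tau$ in the same way from $f(U)/\lambda$. Then $d_\tau=A^nv_\tau$, and $d_\tau$ and $v_\tau$ have the same sign. For odd $v$ and $x>0$,
$$Av(x)=\tfrac12\int_{J_x}v,\qquad J_x=(|x-1|,x+1).\tag{21}$$

Choose $\varepsilon>0$ and $\theta<1$ with $f'\le\theta\lambda$ on $[0,\varepsilon]$. Let $C$ bound $f'/\lambda$ on $[0,\max U]$. Put
$$Z_\tau=\{x>0:\ d_\tau(x)<0,\ U(\tau+x)>\varepsilon\}.$$
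By (21), the negative part of $d_\tau$ on $(0,\infty)$ satisfies
$$\sup d_\tau^-\le(\theta+C|Z_\tau|)\sup d_\tau^- .$$
So $d_\tau\ge0$ on $(0,\infty)$ whenever $|Z_\tau|$ is small, and in particular for all large $\tau$.

Let $\tau_0$ be the least number such that this holds for every $\tau\ge\tau_0$. It is finite, since $U$ is not monotone on $\mathbb R$. Applying (21) twice shows that the zero set of $d_{\tau_0}$ in $(0,\infty)$ is open, and it is also closed. If it were empty, then $|Z_\tau|\to0$ as $\tau\to\tau_0$, contradicting minimality. Hence $d_{\tau_0}\equiv0$.

After translation, $U$ is therefore even and nonincreasing on $[0,\infty)$. For large $x$, equation (2) gives $U(x)\le\theta U(x-n)$. So $f(U)\in L^2$, and (a) applies. $\square$

## 8. Proof of Proposition 2

Take $k=\pi/4$, so that $L=4$. In our variables, a wavetrain constructed in [1] maximizes $\int_0^LP\,AP$ among nonincreasing profiles with the same values of $\int_0^LP$ and $\int_0^L\Psi(P)$.

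Choose a smooth, even, $8$-periodic $P$ with $P(4-x)=-P(x)$, $P'<0$ on $(0,4)$ and $P''(0)<0$. We can choose it so that $\mu=-dP$ is arbitrarily close, weakly, to
$$\mu_0=\delta_{1/4}+\delta_2+\delta_{15/4}.$$
Define $\Psi$ by $\Psi'(P)=AP$. By (5), and since $(AP)''(0)=P'(1)<0$, the quotient $\Psi''(P)=(AP)'/P'$ is continuous and positive on $[0,4]$. Extend $\Psi''$ by constants. Then $f=(\Psi')^{-1}$ satisfies the assumptions of [1], and $U(\varphi)=AP(\varphi/k)$ is a wavetrain.

Fix $\xi_0,\xi_1\in C_c^\infty(0,4)$, both symmetric about $2$, with $\xi_0(\frac14)=\xi_1(2)=1$ and $\xi_0(2)=\xi_1(\frac14)=0$. Put $\xi=\xi_0-\rho\xi_1$, with $\rho$ chosen so that $\int\xi\,d\mu=0$. Then $\rho\to2$ as $\mu\to\mu_0$. By symmetry, $\int\xi\,AP\,d\mu=0$.

For small $\varepsilon$ define $\tilde P(x+\varepsilon\xi(x))=P(x)$. By the layer-cake formula and the last two integral identities, $\tilde P$ has exactly the same two constraint values as $P$. Lemma 6 gives
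$$\int_0^4P\,AP-\int_0^4\tilde P\,A\tilde P=\tfrac14\varepsilon^2\,\mathcal I+o(\varepsilon^2),$$
where
$$\mathcal I=\iint\Big[\mathbf 1_{|x-y|<1}(\xi(x)-\xi(y))^2-(\mathbf 1_{x+y<1}+\mathbf 1_{x+y>7})(\xi(x)+\xi(y))^2\Big]d\mu(x)\,d\mu(y).$$
The integrand is bounded, and it is continuous at the nine atoms of $\mu_0\otimes\mu_0$. Hence $\mathcal I\to-8$ as $\mu\to\mu_0$. For $\mu$ close enough to $\mu_0$, the profile $P$ is therefore not a maximizer. $\square$
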